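# Stable co-tameness over rings with large residue fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuroda characterized the stably co-tame polynomial automorphisms over algebras over an infinite field. We prove that his criterion, read modulo each maximal ideal, is valid over a commutative ring if and only if the ring has no finite residue field. This includes mixed characteristic, and needs no Noetherian, reducedness or unit hypothesis. In bounded degree, sufficiently large finite residue fields are allowed. Over finite fields, in dimension at least three, we find the optimal degree bounds.

## 1. Introduction

Let $R\neq0$ be a commutative ring, $n\ge2$, $P=R[x_1,\dots,x_n]$ and $\mathrm{GA}_n(R)=\operatorname{Aut}_RP$. The tame group $\mathrm T_n(R)$ is generated by the affine group $\mathrm{Aff}_n(R)$ and the maps
$$\epsilon(f)=(x_1+f,x_2,\dots,x_n),\qquad f\in R[x_2,\dots,x_n].$$
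Following Kuroda [K], we call $\phi\in\mathrm{GA}_n(R)$ *stably co-tame* if $\mathrm T_n(R)\subset\langle\mathrm{Aff}_{n+1}(R),\phi\rangle$.

Over a field $k$ of characteristic $p\geq0$, call a polynomial *good* if

- some second partial derivative is nonzero, when $(n,p)\ne(2,2)$;
- some first partial derivative is not in $k[x_1^4,x_2^4]$, when $n=p=2$.

Equivalently, the polynomial contains a good monomial in the sense of [K, §2]. An automorphism is *good* if one of its components is. We write $\phi_{\mathfrak m}$ for the reduction of $\phi$ modulo a maximal ideal $\mathfrak m$. Residue fields are always taken at maximal ideals.

### Previous results

The best results on this problem known to me are Kuroda's.

**(K1)** [K, Corollary 4.3] If some $\phi_{\mathfrak m}$ is not good, then $\mathrm T_n(R)\not\subset\langle\mathrm{Aff}_{n+r}(R),\phi\rangle$ for every $r\ge1$.

**(K2)** [K, Corollary 2.4] If $R$ contains an infinite field, then $\phi$ is stably co-tame if and only if every $\phi_{\mathfrak m}$ is good.

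**(K3)** [K, Theorem 2.3] The same holds over $\mathbf F_q$-algebras if the components of $\phi$ have separable degree at most $q-2$ in each variable. There is also a version for linear combinations of the components.

Later work of Edo–Lewis [EL] and Yasuda [Y] concerns co-tameness without an extra variable, over fields of characteristic zero. Barańczuk and Ślusarski [BS] proved that $\mathrm T_n(\mathbf F_q)$ is not finitely generated. They also recall M. Kuroda's question [K, §6.3] of whether $\epsilon(x_2^5)$ is stably co-tame over $\mathbf F_3$.

### New results

**Theorem A.** *Suppose that all residue fields of $R$ are infinite. For $\phi\in\mathrm{GA}_n(R)$, $n\geq 2$, the following are equivalent.*

*(a) $\phi$ is stably co-tame.*

*(b) $\mathrm T_n(R)\subset\langle\mathrm{Aff}_{n+r}(R),\phi\rangle$ for some $r\ge1$.*

*(c) $\phi_{\mathfrak m}$ is good for every maximal ideal $\mathfrak m$.*

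*Moreover, for all $n,d$ there is a number $q_0(n,d)$, independent of $R$, such that the equivalence holds whenever $\deg\phi,\deg\phi^{-1}\le d$ and all residue fields have at least $q_0(n,d)$ elements.*

**Theorem B.** *If $R$ has a finite residue field, then for every $n\ge2$ some $\epsilon(f)\in\mathrm{GA}_n(R)$ satisfies (c) but not (b).*

**Theorem C.** *Let $n\ge3$. A good $\phi\in\mathrm{GA}_n(\mathbf F_q)$ is stably co-tame if its components have total degree at most $q$, or if they have degree at most $q-1$ in each variable. Both bounds are optimal for every $q$ and $n$.*

Theorems A and B determine exactly the rings over which (K2) holds. New cases include the Witt vectors $W(k)$ of an infinite perfect field, the ring of all algebraic integers, and all algebras over these rings. The bounded-degree statement applies, for example, to $\mathbf Z[1/N!]$ with $N\ge q_0(n,d)$. Section 6 also answers M. Kuroda's question negatively. We do not compute $q_0$, and we do not classify the stably co-tame maps of arbitrary degree over finite fields.

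Kuroda isolates monomials using diagonal matrices over the ground field. A general ring may have too few units for this. After localizing we can recover the action of $\mathrm{SL}_n$, but its torus does not distinguish $x^\alpha$ from $x^\alpha(x_1\cdots x_n)^j$. Nakayama's lemma is also unavailable, since $P$ is not a finite module. We use derivations conjugated by $\phi$ to construct multiplication operators, and then remove the unwanted terms by an integrality argument. For $n=2$ we also need a $p$-adic iteration that terminates.

## 2. Reduction to a local statement

Let $P_{\le1}$ be the module of polynomials of degree at most one, and put
$$K(\phi)=\sum_{\psi\in\langle\mathrm{Aff}_n(R),\phi\rangle}\psi(P_{\le1}).$$
The next lemma is a small variation of the argument in [K, §3].

**Lemma 2.1.** *Suppose that $x_1x_2\in K(\phi)$, or that $n=2$ and $ax_1x_2,\ (1-a)x_1x_2^2\in K(\phi)$ for some $a\in R$. Then $\phi$ is stably co-tame.*

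*Proof.* Put $\Gamma=\langle\mathrm{Aff}_{n+1}(R),\phi\rangle$ and $\tau(f)=(x_1,\dots,x_n,x_{n+1}+f)$. For $\psi\in\mathrm{GA}_n(R)$ we have $\psi\tau(f)\psi^{-1}=\tau(\psi f)$. Hence $\tau(K(\phi))\subset\Gamma$.

Let $N=\{g\in R[x_2,\dots,x_n]:\tau(g)\in\Gamma\}$. This additive group contains the affine polynomials in $x_2,\dots,x_n$. Permuting variables shows that $\epsilon(N)\subset\Gamma$. If $g\in N$, $h\in R[x_2,\dots,x_n]$ and $x_1h\in K(\phi)$, then
$$\tau(gh)=\epsilon(g)\tau(x_1h)\epsilon(g)^{-1}\tau(x_1h)^{-1}\in\Gamma .$$
In the first case, $N$ is therefore closed under multiplication by $x_2,\dots,x_n$. In the second, it is closed under multiplication by $ax_2$ and $(1-a)x_2^2$, so $cx_2^j,cx_2^{j+1}\in N$ implies $cx_2^{j+2}\in N$. In both cases $N=R[x_2,\dots,x_n]$. ∎

For a local ring $R$, let $S(R)=\mathrm{SL}_n(R)\ltimes R^n\subset\mathrm{Aff}_n(R)$. It is generated by the substitutions $x_i\mapsto x_i+a$ and $x_i\mapsto x_i+ax_j$ for $i\ne j$. In particular, it surjects onto $S(R/\mathfrak m)$. Call an $R$-submodule $K\subset P$ *admissible* if it contains $P_{\le1}$ and is stable under $S(R)$ and $\phi^{\pm1}$.

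**Lemma 2.2.** *For any $R$ and any maximal ideal $\mathfrak m$, the localization $K=K(\phi)\otimes_R R_{\mathfrak m}$ is admissible over $R_{\mathfrak m}$.*

*Proof.* We use a standard device from the theory of integer-valued polynomials [CC, Chapter I]. Let $v(a)$ be a polynomial of degree at most $d$ in $a$, with coefficients in $R_{\mathfrak m}[x_1,\dots,x_n]$, such that $v(R)\subset K$. We show that $v(R_{\mathfrak m})\subset K$ by induction on $d$, the case $d=0$ being clear.

For $s\in R\setminus\mathfrak m$, the polynomial $v_1(a)=s^dv(a)-v(sa)$ has degree less than $d$ and maps $R$ into $K$. Hence $s^dv(a/s)=v_1(a/s)+v(a)\in K$ for $a\in R$, as required.

Applying this to the substitutions generating $S(R_{\mathfrak m})$ gives stability under that group. The other conditions are clear. ∎

Sections 3–5 prove the following.

**Proposition 2.3.** *Let $(R,\mathfrak m,k)$ be local with $k$ infinite, and let $\phi_{\mathfrak m}$ be good. Then every admissible $K$ satisfies*
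$$x_1x_2\in K,\qquad\text{or}\qquad n=2\text{ and }x_1x_2^2\in K.\tag{$*$}$$

*Proof of Theorem A from Proposition 2.3.* The implication (a)⇒(b) is trivial, and (b)⇒(c) is (K1). Assume (c), and put
$$J_i=\{a\in R:ax_1x_2^i\in K(\phi)\},\qquad i=1,2.$$
By Lemma 2.2 and $(*)$, no maximal ideal contains $J_1$ if $n\ge3$, and none contains $J_1+J_2$ if $n=2$. Lemma 2.1 gives (a).

For the last assertion, it suffices to prove the proposition for $\deg\phi^{\pm1}\le d$ and $|k|\ge q_0(n,d)$. If no such bound existed, there would be counterexamples $(R_i,\phi_i,K_i)$ with residue fields of size at least $i$.

A nonprincipal ultraproduct $R_\infty$ of the $R_i$ is local with infinite residue field. By the degree bound, the $\phi_i$ define $\phi_\infty\in\mathrm{GA}_n(R_\infty)$. For almost all $i$, one fixed monomial in one fixed component of $\phi_i$ has unit coefficient and is good over the residue field. If $R_\infty$ has positive residue characteristic, almost all $R_i$ have that same residue characteristic. If it has residue characteristic zero, every nonlinear monomial is good. In either case the reduction of $\phi_\infty$ is good.

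The polynomials over $R_\infty$ whose coefficientwise representatives lie in almost all $K_i$ form an admissible module. It satisfies $(*)$, so almost all $K_i$ do. This is a contradiction. ∎

## 3. Tools

Throughout Sections 3–5 we keep the hypotheses of Proposition 2.3. Put $p=\operatorname{char}k$ and $S=S(R)$. A bar denotes the image modulo $\mathfrak m$. Write $\theta_i=x_i\partial_i$, and let $D_i^{(a)}$ be the Hasse derivative, so that $D_i^{(a)}x_i^m=\binom max_i^{m-a}$.

Let $A$ be the $R$-algebra of linear operators on $P$ that preserve $K$ and raise degrees by a bounded amount. We use three elementary facts.

**(F1) Interpolation.** An $\mathrm{SL}_n(R)$-stable submodule of $P$ is stable under $x_i^aD_j^{(a)}$ for $i\ne j$. It is also stable under projection onto each *weight space*, that is, the span of the monomials with exponent in a given coset of $\mathbf Z(1,\dots,1)$. If it is $S$-stable, it is stable under all $D_j^{(a)}$ as well.

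This follows by Vandermonde interpolation in the parameters of the elementary matrices, diagonal matrices and translations. The interpolation is possible because $R$ has infinitely many units with distinct residues.

**(F2) Diagonal operators.** Let $\lambda\in A$ be diagonal in the monomial basis, and let $c\in k$. The projection $\pi$ onto the monomials whose eigenvalue reduces to $c$ belongs to $A$. If $c\ne0$, so does $\lambda^{-1}\pi$.

Indeed, on any finite set of monomials these operators are polynomials in $\lambda$, by the Chinese remainder theorem.

**(F3)** If $M\subset P$ is an $S$-stable submodule and some element of $\bar M$ has a nonzero second partial derivative, then some element of $M$ has unit coefficient at $x_1x_2$.

To see this, choose a point of $k^n$ where the Hessian form $b$ is nonzero, and independent vectors $v,w$ with $b(v,w)\ne0$. Rescale and complete them to a basis of determinant one. Then lift the resulting affine substitution to $S$.

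By (F1), for $i\ne j$ the algebra $A$ contains
$$(x_i\partial_j)(x_j\partial_i)=\theta_i(\theta_j+1),\qquad\text{and hence}\qquad\theta_i-\theta_j.\tag{1}$$
Let $L$ be the module of $R$-derivations of $P$ preserving $K$. Then $L\subset A$, and $L$ is stable under conjugation by $S$ and $\phi^{\pm1}$. It contains $\partial_i$, $x_i\partial_j$ and $\theta_i-\theta_j$ for $i\neq j$.

**Lemma 3.1.** *Let $Q_0,\dots,Q_d$ lie in a commutative $R$-algebra, with $1\in\sum RQ_a$. Then $1$ is an $R$-linear combination of nonempty products of the $Q_a^2$.*

*Proof.* Otherwise some prime ideal of $R[Q_0^2,\dots,Q_d^2]$ contains all $Q_a^2$. A prime above it in the integral extension $R[Q_0,\dots,Q_d]$ contains all $Q_a$, and hence contains $1$. ∎

**Proof of Proposition 2.3 when $p=0$.** The module $K$ contains the components of $\phi$. By (F3) and (F1), it contains a polynomial
$$x_1x_2\sum_{j\ge-1}c_j(x_1\cdots x_n)^j$$
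with $c_0$ a unit. On its terms, $\theta_1(\theta_2+1)$ has the eigenvalues $(j+1)(j+2)$, which are distinct in $k$. By (F2), $x_1x_2\in K$. ∎

From now on $p>0$, and $Z=R[x_1^p,\dots,x_n^p]$. We do not assume that $p=0$ in $R$.

## 4. Proof of Proposition 2.3 for $n\ge3$

Let $M$ be the $R$-span of the polynomials $\xi(x_j)$, for $\xi\in L$ and $1\le j\le n$. It is contained in $K$. It is $S$-stable, because $\sigma(\xi x_j)=(\sigma\xi\sigma^{-1})(\sigma x_j)$ for $\sigma\in S$.

**Step 1: some element of $M$ has unit coefficient at $x_1x_2$.**

Put $V=\bar Z+\sum\bar Zx_i$. This is the space of polynomials over $k$ whose second partial derivatives vanish. By (F3), it suffices to exclude $\bar M\subset V$.

Suppose that $\bar M\subset V$. Derivations over $k$ are $\bar Z$-linear, so $\bar L$ preserves $V$. Hence $U=\bar\phi(V)$ is stable under all $\partial_i$ and all $x_j\partial_i$ with $j\ne i$. Since $\bar\phi(\bar Z)=\bar Z$, the $\bar Z$-module $U$ has rank $n+1$. Since $\bar\phi$ is good, $U$ contains some $f\notin V$.

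Choose a nonzero derivative $z=\partial^\alpha f$ of maximal order. Then $z\in\bar Z$, and $z=\partial_i\ell$ for some $i$ and some $\ell\in U$. Thus $U$ contains $zx_j=x_j\partial_i\ell$ for $j\ne i$, and also $zx_i=x_i\partial_j(zx_j)$. But the $n+2$ elements $1,zx_1,\dots,zx_n,f$ are $\bar Z$-independent, because $\bar P/V$ is free over $\bar Z$. This is a contradiction.

**Step 2: projections.**

For $\gamma\in(\mathbf Z/p)^n$, let $e_\gamma$ be the projection onto the monomials with exponent congruent to $\gamma$. We claim that $e_\gamma$ and all $\theta_se_\gamma$ lie in $A$ whenever the entries of $\gamma$ are not all equal.

Choose $j,l$ with $\gamma_j\ne\gamma_l$, and choose $i\notin\{j,l\}$. Let $\pi\in A$ be the projection that (F2) associates with $\theta_j-\theta_l$ and the residue $\gamma_j-\gamma_l$. By (1), $\theta_i(\theta_j-\theta_l)\in A$. Multiplying by $(\theta_j-\theta_l)^{-1}\pi$ gives $\theta_i\pi\in A$, and so $\theta_s\pi\in A$ for all $s$. Applying (F2) to these operators proves the claim.

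**Step 3: multiplication.**

Fix $\rho=(1,1,0,\dots,0)$ and $\gamma=(1,0,1,0,\dots,0)$. Define a linear map $h:M\to Z$ and an $R$-module $I$ by
$$e_\rho(g)=x_1x_2\,h(g),\qquad I=\{z\in Z:x_1x_3z\in K\}.$$
We claim that
$$h(g)\in I\quad\text{and}\quad h(g)I\subset I\qquad\text{for all }g\in M.\tag{2}$$

By Step 2 and (F2), both $\theta_1^{-1}e_\gamma$ and $(\theta_2+1)^{-1}e_\gamma$ lie in $A$. The first assertion therefore follows from
$$x_3\partial_2\,e_\rho(g)=(\theta_2+1)\bigl(x_1x_3h(g)\bigr).$$

For the second, we may assume that $g=\xi(x_j)$. Given $z\in I$, put $F=\theta_1^{-1}(x_1x_3z)\in K$. Then $\partial_1F=x_3z$. Both $\partial_1F$ and $x_j\partial_1F$ lie in $K$; for $j=1$ the latter is $x_1x_3z$. Also $e_\gamma\circ\partial_2\circ x_j\in A$; for $j=2$ this operator is $(\theta_2+1)e_\gamma$.

Now apply $e_\gamma\partial_2$ to the Leibniz identity
$$g\,\partial_1F=\xi(x_j\partial_1F)-x_j\,\xi(\partial_1F).$$
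The right side is sent into $K$. The left side is sent to
$$\partial_2\bigl(x_1x_2x_3h(g)z\bigr)=(\theta_2+1)\bigl(x_1x_3h(g)z\bigr).$$
This proves (2).

**Step 4: integrality.**

Put $w=x_1\cdots x_n$. By Step 1 and (F1), $M$ contains $g=x_1x_2\sum_{j\ge0}c_jw^j$ with $c_0$ a unit. For $a\geq 0$, set
$$Q_a=\sum_{j\ge a}\binom{pj+1}{pa}c_{pj}w^{pj}.$$
Only finitely many $Q_a$ are nonzero. Direct calculation gives
$$h\bigl(x_1^{pa}D_2^{(pa)}g\bigr)=(x_1/x_2)^{pa}Q_a,\qquad h\bigl(x_2^{pa}D_1^{(pa)}g\bigr)=(x_2/x_1)^{pa}Q_a .$$
By (2), every nonempty product of the $Q_a^2$ lies in $I$.

The matrix $\bigl(\binom{pj+1}{pa}\bigr)_{a,j}$ is triangular, and its diagonal entries $pa+1$ are units. So $c_0\in\sum RQ_a$. Lemma 3.1 gives $1\in I$, that is, $x_1x_3\in K$. Hence $x_1x_2\in K$. ∎

## 5. Proof of Proposition 2.3 for $n=2$

Write $x,y$ for the variables, and put $X=x^p$, $Y=y^p$. We work first over $k$, then over $R/pR$, and finally over $R$.

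### 5.1. Over the residue field

Let $\mathcal U\subset A$ be the unital algebra generated by $L$.

**Lemma 5.1.** *For some $u\in\mathcal U$, the coefficient of $x^{2p-1}$ in $u(x)$ is a unit.*

*Proof.* Let $C\subset k[x,y]$ be the image of $\mathcal Ux=\mathcal UP_{\le1}$. It is stable under $S(k)$ and $\bar L$. We must find an element of $C$ in which $x^{2p-1}$ occurs.

Write $\bar\phi=(f_1,f_2)$ and $\{H,F\}=H_xF_y-H_yF_x$. The Jacobian $\{f_1,f_2\}$ is a nonzero constant. Hence $\bar\phi\{H,\cdot\}\bar\phi^{-1}$ is a nonzero constant multiple of $\{\bar\phi H,\cdot\}$. We will use the following fact twice.

> (†) If $a,b\in k[x,y]$ generate the unit ideal and $ab'=ba'$, then $a\mid a'$ and $b\mid b'$.

*Case $p$ odd.* The space $\mathfrak h=\{H:\{H,\cdot\}\in\bar L\}$ is stable under $S(k)$ and $\bar\phi$. It contains all polynomials of degree at most two. It therefore contains all polynomials of degree at most two in $f_1,f_2$. We may replace $\bar\phi$ by $\sigma\bar\phi$ for any $\sigma\in S(k)$.

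First, $x^2y$ occurs in some element of $\mathfrak h$. After a translation, the span of $1,f_1,f_2$ contains
$$f=x+Q_1+\cdots,\qquad g=y+Q_2+\cdots,$$
with quadratic parts $(Q_1,Q_2)\ne(0,0)$. The cubic parts of $f^2,g^2,fg$ are $2xQ_1$, $2yQ_2$ and $yQ_1+xQ_2$. If none of them contained $x^2y$ or $xy^2$, the first two would force $Q_1\in kx^2$ and $Q_2\in ky^2$. The third would then force $Q_1=Q_2=0$. So one of these monomials occurs, and $(x,y)\mapsto(y,-x)$ interchanges them up to sign.

Second, $x^4$ occurs in some element of $\mathfrak h$. Otherwise, by translation invariance, $D_x^{(4)}$ kills $\mathfrak h$. After a linear substitution we may assume that $(f_{1,xx},f_{2,xx})\ne(0,0)$. For $f\in kf_1+kf_2$, the equations $D_x^{(4)}f=D_x^{(4)}(f^2)=0$ give
$$(D_x^{(2)}f)^2=-2f_xD_x^{(3)}f .$$
Thus $f_{xx}$ vanishes at every point of $k^2$ where $f_x$ does. Since this holds for every $f\in kf_1+kf_2$, we get $f_{1,x}f_{2,xx}=f_{2,x}f_{1,xx}$. By (†) and comparison of degrees, $f_{1,xx}=f_{2,xx}=0$, a contradiction.

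Taking weight components, and subtracting a multiple of $x$, we obtain $H_1,H_2\in\mathfrak h$ with lowest homogeneous parts $x^2y$ and $x^4$. Suppose that $F\in C$ has lowest part $x^d$, with $p\nmid d$. Then $\{H_1,F\}$ and $\{H_2,y\partial_xF\}$ belong to $C$, and their lowest parts are $-dx^{d+1}$ and $4dx^{d+2}$. Starting from $x$, we successively reach the exponents
$$1,2,\dots,p-1,\ p+1,\dots,2p-1.$$

*Case $p=2$.* Affine maps and the maps $\epsilon(f)$ preserve $\bar Z+\bar Zx+\bar Zy$. By the Jung–van der Kulk theorem [J, vdK], they generate $\mathrm{GA}_2(k)$. So a good component of $\bar\phi$ has the form $f=ax+by+c$, where $a,b,c\in k[X,Y]$ and $a,b$ are not both in $k[X^2,Y^2]$.

The elements $a=f_x$ and $b=f_y$ generate the unit ideal. If $\partial_X$ and $\partial_Y$ both killed $ab$, then (†) and comparison of degrees would show that they kill $a$ and $b$. Hence $ab$ contains a monomial $X^iY^j$ with $i$ or $j$ odd.

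Conjugating $x\partial_y=x\{x,\cdot\}$ or $y\partial_x=-y\{y,\cdot\}$ by $\bar\phi$ shows that $f\{f,\cdot\}\in\bar L$. Therefore $C$ contains
$$f\{f,y\}=a^2x+aby+ac,$$
in which $x^{2i}y^{2j+1}$ occurs. Apply $D_x^{(2i-2)}D_y^{(2j)}$ if $i$ is odd, and $D_x^{(2i)}D_y^{(2j-2)}$ otherwise. This gives an element of $C$ containing $x^2y$ or $y^3$. Its cubic part is nonzero, so a suitable substitution in $\mathrm{SL}_2(k)$ makes its $x^3$-coefficient nonzero. ∎

### 5.2. Modulo $p$

Put $R_1=R/pR$ and $Z_1=R_1[X,Y]$. Identify the reduction of $x^{p-1}Z$ modulo $p$ with $Z_1$ by dividing by $x^{p-1}$. Under this identification:

- let $I\subset Z_1$ be the image of $K\cap x^{p-1}Z$;
- let $\mathcal A\subset\operatorname{End}_{R_1}Z_1$ be the algebra induced by the elements of $A$ that preserve $x^{p-1}Z$.

Clearly $\mathcal AI\subset I$.

**Lemma 5.2.** *We have $I=Z_1$, and $\mathcal A$ contains multiplication by every element of $Z_1$.*

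*Proof.* For $t\in R$, the locally finite sums
$$\sum_at^aD_x^{(pa)},\qquad\sum_at^ay^{pa}D_x^{(pa)},$$
and their analogues with $x,y$ interchanged, lie in $A$ and preserve $x^{p-1}Z$. By Lucas's congruence, they induce $X\mapsto X+t$, $X\mapsto X+tY$, and the analogous substitutions for $Y$. Thus $\mathcal A$ contains $S(R_1)$, acting on the variables $X,Y$. Consequently both $I$ and the subalgebra
$$B=\{z\in Z_1:\text{multiplication by }z\text{ lies in }\mathcal A\}$$
are $S(R_1)$-stable, and (F1) applies to them.

We need the following observation.

> (‡) Let $J\subset Z_1$ be an $\mathrm{SL}_2(R_1)$-stable submodule closed under multiplication. If some element of $J$ has unit constant term, then $1\in J$.

Indeed, take the weight component $g=\sum c_j(XY)^j$ of that element, and put $Q_a=\sum_j\binom jac_j(XY)^j$. Then
$$Q_a^2=(X^aD_Y^{(a)}g)(Y^aD_X^{(a)}g)\in J,\qquad\sum_a(-1)^aQ_a=c_0 .$$
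So Lemma 3.1 applies.

Let $e$ be the monomial projection onto $x^{p-1}Z$. The monomials of $x^{p-1}Z$ are exactly those on which both $\theta_x-\theta_y+1$ and $\theta_y(\theta_x+1)$ vanish modulo $p$. Hence $e\in A$, by (1) and (F2).

Take $u$ from Lemma 5.1. Modulo $p$, the projection $e$ and all derivations are $Z_1$-linear. So $eu\partial_x^{p-2}$ induces multiplication by the element $z\in Z_1$ defined by
$$x^{p-1}z\equiv(p-1)!\,e(u(x))\pmod p .$$
Thus $z\in B\cap I$, and the $X$-coefficient of $z$ is a unit $c$.

Taking a weight component of $z$, and then applying $(X,Y)\mapsto(Y,-X)$, gives $b_1,b_2\in B$ with lowest parts $cX$ and $cY$. Consider the $\mathrm{SL}_2(R_1)$-stable ideal
$$J=\{b\in B:Xb,\,Yb\in B\}$$
of $B$. It contains $\partial_X\partial_Y(b_1b_2)$, because $B$ is stable under $\partial_X$, $\partial_Y$, $X\partial_Y$ and $Y\partial_X$. This element has constant term $c^2$. By (‡), $1\in J$, so $B=Z_1$.

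It follows that $I$ is an $S(R_1)$-stable ideal of $Z_1$. It contains $\partial_Xz$, so (‡) gives $I=Z_1$. ∎

### 5.3. Lifting to $R$

The following lemma isolates a term at the cost of a power of $p$ whose exponent is only logarithmic in the degree.

**Lemma 5.3.** *Suppose that $\sum_{s=0}^Dc_sx^{p-1}(xy)^s\in K$, and put $\nu=\lfloor\log_p(2D+p)\rfloor$. Then $p^\nu c_rx^{p-1}(xy)^r\in K$ for $0\le r\le D$.*

*Proof.* Put $\omega_s=s(s+p)$. The operator $(y^aD_x^{(a)})(x^aD_y^{(a)})\in A$ multiplies $x^{p-1}(xy)^s$ by the integer
$$\lambda_a(s)=\binom sa\binom{s+p-1+a}a=\frac1{(a!)^2}\prod_{b=0}^{a-1}(\omega_s-\omega_b).$$
Newton interpolation over $\mathbf Q$, at the distinct nodes $\omega_0,\dots,\omega_D$, gives $\delta_{rs}=\sum_{a=r}^D\mu_a\lambda_a(s)$ for $0\le s\le D$, where
$$\mu_a=\frac{(a!)^2}{\prod_{0\le b\le a,\ b\ne r}(\omega_r-\omega_b)}=\pm(2r+p)\binom ar\frac{a!\,(r+p-1)!}{(a+r+p)!}.$$
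The last fraction equals
$$\sum_{i=0}^a(-1)^i\binom ai\frac1{r+p+i}.$$
Each denominator here is at most $2D+p$, so $p^\nu\mu_a\in\mathbf Z_{(p)}$. Since $R$ is a $\mathbf Z_{(p)}$-algebra, the lemma follows. ∎

Put $t_j=x^{p-1}(xy)^{pj}$, $W_j=\sum_{i\le j}Rt_i$ and $W=\bigcup_jW_j$. The monomial projection onto $W$ lies in $A$, being the product of $e$ and a weight projection. By Lemma 5.2, there are therefore an element $v\in K\cap W$ and an operator $u\in A$ preserving $W$ such that
$$v\equiv t_0,\qquad u(t_j)\equiv t_{j+1}\pmod{pW}.$$

Let $\sigma$ be the shift $t_j\mapsto t_{j+1}$. Since $u$ raises degrees by a bounded amount, there is an integer $c\ge1$ such that
$$v\in t_0+pW_c,\qquad u|_W=\sigma+pu',$$
where $u'$ is linear and $u'(W_j)\subset W_{j+c}$ for all $j$. Expanding $u^jv\in K$ gives
$$u^jv\in t_j+\sum_{i=1}^{j+1}p^iW_{j+ci}.\tag{3}$$

We use (3) in two ways. First, it gives $W_j\subset K+\sum_{i\ge1}p^iW_{j+ci}$ for all $j$. Substituting this inclusion into itself repeatedly, we obtain
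$$W_j\subset K+\sum_{i\ge l}p^iW_{j+ci}\qquad\text{for every }l\ge1.\tag{4}$$

Second, $u^jv$ has unit coefficient at $t_j$ and degree $O(j+1)$. By Lemma 5.3, $p^{\nu(j)}W_j\subset K$ with $\nu(j)=O(\log(j+2))$. For fixed $j$, it follows that $p^iW_{j+ci}\subset K$ for all sufficiently large $i$. Now (4) gives $W\subset K$.

If $p$ is odd, $K$ contains $(y\partial_x)\partial_x^{p-3}t_0=(p-1)!\,xy$. If $p=2$, it contains $D_x^{(2)}t_1=3xy^2$. This proves Proposition 2.3, and hence Theorem A. ∎

## 6. Finite residue fields

**Proof of Theorem B.** Suppose that $R/\mathfrak m=\mathbf F_q$. Define a polynomial $f$ and an $R$-algebra $F$ by
$$\begin{aligned}f&=(x_2^q-x_2)x_3,&F&=\mathbf F_q&&\text{if }n\ge3,\\ f&=(x_2^2+x_2)(x_2^{q^2}-x_2),&F&=\mathbf F_{q^2}&&\text{if }n=2.\end{aligned}$$
The term $-x_2x_3$, respectively the terms $-x_2^2-x_2^3$, make $\epsilon(f)$ good over every field.

On the other hand, $\epsilon(f)$ acts trivially on $F^{n+r}$. Hence $\langle\mathrm{Aff}_{n+r}(R),\epsilon(f)\rangle$ acts on this set by $F$-affine maps. The map $\epsilon(x_2x_3)$, respectively $\epsilon(x_2^2)$, does not act by an $F$-affine map, so it is not in this group. ∎

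The same observation answers M. Kuroda's question. On $\mathbf F_3^{n+r}$, the map $\epsilon(x_2^5)$ acts as the linear map $\epsilon(x_2)$, while $\epsilon(x_2^2)$ does not act affinely. So $\epsilon(x_2^5)$ is not stably co-tame over $\mathbf F_3$.

**Proof of Theorem C.** The example $\epsilon((x_2^q-x_2)x_3)$ shows that both bounds are optimal.

Let $K=K(\phi)$, and let $V$ be the space of polynomials whose second partial derivatives vanish. It suffices to find a quadratic form $Q\in K\setminus V$. Indeed, after a linear substitution, the $x_1x_2$-coefficient $c$ of $Q$ is nonzero. Taking the difference under $x_1\mapsto x_1+x_3$, and then the difference under $x_2\mapsto x_2+x_1$, gives $cx_1x_3\in K$. After permuting variables, Lemma 2.1 applies.

Let $f\notin V$ be a component of $\phi$.

*Suppose that $\deg f\le q$.* A nonzero second derivative of $f$ has degree at most $q-2$, so it is nonzero at some point of $\mathbf F_q^n$. After a translation, the quadratic part $Q$ of $f$ therefore lies outside $V$. Averaging over scalar matrices against a character isolates the terms of degree congruent to $2$ modulo $q-1$. Their sum is $Q$ plus an affine polynomial, so $Q\in K$.

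*Suppose that $f$ has degree at most $q-1$ in each variable.* Interpolating its translates over $\mathbf F_q$ shows that all its Hasse derivatives lie in $K$. Among the monomials of $f$ outside $V$, choose $x^\alpha$ of maximal total degree. Choose $i,j$, possibly equal, with $\partial_i\partial_jx^\alpha\ne0$, and put $x^\beta=x_ix_j$. Then $x^\beta\notin V$, and $x^\beta$ occurs in $g=D^{(\alpha-\beta)}f\in K$. Hasse derivatives preserve $V$, so every monomial of $g$ of degree greater than two lies in $V$.

If $q\le3$, then $q$ is prime, and the monomials of $V$ with all exponents less than $q$ have degree at most one. Thus $\deg g=2$, and its quadratic part is the required $Q$.

If $q>3$, averaging over diagonal matrices isolates the terms $x^\delta$ of $g$ with $\delta\equiv\beta\pmod{q-1}$. The degree bound forces $\delta_i=\beta_i$ and $\delta_j=\beta_j$. Hence $x^\delta\notin V$, so $|\delta|\le2$ and $\delta=\beta$. Thus $x^\beta\in K$. ∎

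Finally, small residue fields cannot be handled simply by replacing "good" with "stably co-tame" in condition (c).

**Example.** For $n\ge3$, the map $\phi=\epsilon\bigl(x_2x_3(1-2x_2)\bigr)$ is stably co-tame over $\mathbf Q$ and over every $\mathbf F_p$, by Theorems A and C. It is not stably co-tame over $\mathbf Z$. Indeed, $uv(1-u)/4\in\frac12\mathbf Z$ for all integers $u,v$. So $\phi^{\pm1}$ and $\mathrm{Aff}_{n+1}(\mathbf Z)$ preserve $(\frac12\mathbf Z)^{n+1}$, whereas $\epsilon(x_2x_3)$ does not.
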